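\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Cheeger--Gromoll theorem for graphs,\\ and why it needs an error term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hua and M\"unch asked for a Cheeger--Gromoll theorem for graphs with non-negative Ollivier curvature, with a quasi-isometric splitting as the hoped-for conclusion. Call a line straight if its Busemann functions are harmonic. We show that a non-negatively curved weighted graph with bounded geometry and a straight line is bi-Lipschitz to a product $\Z\times X$ up to an additive error $O(\sqrt{r\log r})$ at scale $r$, provided it is bipartite or has non-negative sectional curvature. In particular, all its asymptotic cones split off a line. We then show that the error cannot be removed: there is a graph satisfying all these assumptions at once for which every splitting has polynomially growing error. Thus quasi-isometric splitting is false. It holds for straight lines under subquadratic volume growth, and it fails under every growth bound beyond quadratic.
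\end{abstract}

\tableofcontents

\section{Introduction}

On a complete manifold with non-negative Ricci curvature, one line is enough to produce a factor $\R$. The proof of Cheeger and Gromoll \cite{CG} has two halves. First, the Busemann functions of the line are harmonic. Second, their gradient flow is a translation.

On graphs, the first half fails for simple reasons, see Example~\ref{ex:cone}. We therefore call a line \emph{straight} if its Busemann functions are harmonic. Lemma~\ref{lem:wide} gives a purely metric condition which ensures this. This article is about the second half.

We say a graph \emph{splits with error $E$} if it is bi-Lipschitz to a product $\Z\times X$ up to an additive error $E(r)$ on the ball of radius $r$, see Definition~\ref{def:split}. Bounded error means quasi-isometry.

\begin{theorem}\label{thm:A}
Let $G$ be a graph with bounded geometry and non-negative Ollivier curvature. Suppose $G$ is bipartite or has non-negative sectional curvature.
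\begin{enumerate}[(a)]
\item (Theorem~\ref{thm:split}) If $G$ contains a straight line, then $G$ splits with error $O(\sqrt{r\log r})$, and every asymptotic cone of $G$ is bi-Lipschitz to a product $\R\times Y$.
\item (Theorem~\ref{thm:rank}) In the case of non-negative sectional curvature, suppose $G$ has $k$ integer-valued Lipschitz harmonic functions which are linearly independent modulo constants. Then every asymptotic cone of $G$ is bi-Lipschitz to a product $\R^k\times Y$.
\end{enumerate}
\end{theorem}

Here is the idea of the proof. A harmonic function $h$ on a graph has no gradient flow, as its gradient lines branch. We replace the flow by two Markov chains which are time reversals of each other, one drifting up along $h$ and one drifting down. Curvature is used to show that all powers of both chains are uniformly Lipschitz. The law after $n$ steps then concentrates within distance $O(\sqrt{n\log n})$ of one vertex. This defines an approximate flow, and the reversed chain inverts it.

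The error term is not an artifact of the method.

\begin{theorem}\label{thm:B}
There are bipartite graphs with bounded geometry, non-negative sectional curvature and a straight line which are not quasi-isometric to $\R\times X$ for any metric space $X$. Moreover, either of the following can be arranged.
\begin{enumerate}[(a)]
\item Every splitting has error $E(r)\geq c\,r^{1/48}$ for some $c>0$ and all large $r$.
\item $|B_r(o)|=O(r^2\omega(r))$, where $\omega$ is any prescribed non-decreasing unbounded function.
\end{enumerate}
\end{theorem}

These graphs are half-planes with a rectangle attached over each point. The area of the rectangles is constant in the direction of the line, which keeps the Busemann functions harmonic. Their shape alternates between squares and thin strips. The rectangles carry a little positive curvature, and this pays for slow changes of shape.

Part (b) is close to optimal by the following result, in which neither bipartiteness nor sectional curvature is needed.

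\begin{theorem}\label{thm:C}
Let $G$ be a graph with non-negative Ollivier curvature and a straight line.
\begin{enumerate}[(a)]
\item If the gradient lines of the Busemann function have bounded branching, then $G$ is quasi-isometric to a product $\Z\times X$.
\item If $G$ has bounded geometry and $\liminf_{r\to\infty}|B_r(o)|/r^2=0$, then $G$ is quasi-isometric to $\Z$.
\end{enumerate}
\end{theorem}

\subsection{Interpretation of the results}

The closest earlier work is by Hua and M\"unch \cite{HM}. They treat non-negatively curved graphs with two ends of infinite volume, which they call salamis. They construct a harmonic function of constant gradient and, for edge weights bounded below, a quasi-isometry to the line. This is the case of a compact factor $X$. They leave open whether a splitting theorem holds for general graphs. They suggest that it would need a restrictive notion of straight line and could at best give a quasi-isometry.

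Theorem~\ref{thm:A} is a splitting theorem with no restriction on the factor. Theorem~\ref{thm:B} answers the quasi-isometric question in the negative, in the weighted setting of \cite{HM} and even when the first half of the Cheeger--Gromoll argument is granted.

Other discrete splitting results use symmetry or small degree. Groups with algebraic curvature conditions are treated in \cite{BDK,NW}, and graphs of degree at most three in \cite{HW}. By \cite{BB,BHM}, transitive graphs with non-negative Ollivier curvature are quasi-isometric to lattices. Without symmetry, polynomial volume growth was recently proven in \cite{BCH,DLZ}, and Liouville theorems in \cite{BCH2}.

Theorem~\ref{thm:A}(b) is a discrete counterpart of the theorem of Cheeger, Colding and Minicozzi \cite{CCM} that harmonic functions of linear growth split the tangent cones at infinity. One should not expect an isometric product, as the cones of lattices are normed spaces. A similar loss occurs in Ohta's splitting theorem for Finsler manifolds \cite{Oh}.

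We borrow the following tools. Lemma~\ref{lem:growth} is the ordered tree argument of Bai, Cheng and Hua \cite{BCH}. Concentration via Azuma's inequality is used for the random walk itself in \cite{BHM}. The monotonicity in Lemma~\ref{lem:bip} is close to that of the inward walk of Bai and Cheng \cite{BC}. Lemma~\ref{lem:sec} is a path coupling argument \cite{BD} with modified edge lengths. Splittings with error $o(r)$ are sublinearly bi-Lipschitz equivalences in the sense of Cornulier \cite{Co}.

\subsection{What remains open}

We do not know whether Theorem~\ref{thm:A}(a) holds for graphs which are neither bipartite nor of non-negative sectional curvature. The graphs of Theorem~\ref{thm:B} use infinitely many values of the edge weight, so a straight line might still force a quasi-isometric splitting of unweighted graphs of bounded degree. The optimal exponent of the error and the case of exactly quadratic growth are also open.

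\subsection{Structure of the article}

Section~\ref{sec:setup} collects definitions and basic facts. Theorems~\ref{thm:A}, \ref{thm:C} and~\ref{thm:B} are proven in Sections~\ref{sec:drift}, \ref{sec:qi} and~\ref{sec:counter}, respectively. Section~\ref{sec:ex} shows that neither straightness nor bounded geometry can be dropped from Theorem~\ref{thm:A}.

\section{Setup and basic facts}\label{sec:setup}

A \emph{graph} $G=(V,w,m)$ has a symmetric edge weight $w\geq0$ vanishing on the diagonal and a vertex measure $m>0$. We write $x\sim y$ if $w(x,y)>0$. All graphs are connected and locally finite, $d$ is the combinatorial distance, and $B_r(x)$ is the closed ball. We put
\[
q(x,y):=\frac{w(x,y)}{m(x)},\qquad \Deg(x):=\sum_y q(x,y),\qquad \Delta f(x):=\sum_y q(x,y)\nabla f(x,y),
\]
where $\nabla f(x,y):=f(y)-f(x)$. The graph has \emph{bounded geometry} if $\Deg$ is bounded, and $m$ and the non-zero values of $w$ lie between two positive constants. In this case, we use the lazy Markov kernel
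\[
P:=\mathrm{id}+\frac{\Delta}{2\sup\Deg},\qquad p:=\inf_{x\sim y}P(x,y)>0.
\]

\subsection{Curvature}

Following \cite{MW}, the graph has \emph{non-negative Ollivier curvature} if every $1$-Lipschitz function $f$ satisfies
\begin{equation}\label{eq:curv}
f(y)-f(x)=d(x,y)\quad\Longrightarrow\quad \Delta f(y)\leq\Delta f(x).
\end{equation}
Under bounded geometry, this holds if and only if for all $x\sim y$ there is a coupling $\rho$ of $P(x,\cdot)$ and $P(y,\cdot)$ with $\sum\rho(x',y')d(x',y')\leq1$, see \cite[Lemma~2.3]{HM}.

The graph has \emph{non-negative sectional curvature} if $\rho$ can be chosen with $d(x',y')\leq 1$ on its support, see \cite[Problem~P]{Ol}. This implies non-negative Ollivier curvature.

\begin{lemma}[\cite{BCH,DLZ}]\label{lem:growth}
Let $G$ have bounded geometry and non-negative Ollivier curvature. Then there is $K$ with $|B_r(o)|\leq(r+1)^K$ for all $o\in V$ and $r\in\N_0$.
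\end{lemma}

\begin{proof}
We recall the argument, as we need it for weighted graphs. Order $V$, and let $\gamma_x$ be the lexicographically first geodesic from $o$ to $x$. These geodesics form a tree. Let $U_x$ be the set of all $z$ for which some initial segment of $\gamma_z$ is strictly smaller than the initial segment of $\gamma_x$ of the same length. The set $U_x$ is closed under steps away from $o$, so $f_x:=d(o,\cdot)-1_{U_x}$ is $1$-Lipschitz.

Let $y$ be a child of $x$ in the tree with $j$ smaller siblings. Then $U_x\subseteq U_y$ and $x,y\notin U_y$, and the smaller siblings lie in $U_y\setminus U_x$. By \eqref{eq:curv},
\[
\Delta f_y(y)\leq\Delta f_y(x)\leq\Delta f_x(x)-j\inf_{z\sim z'}q(z,z').
\]
As $|\Delta f_x|\leq\Deg$, the sum of the numbers $j$ along a branch is at most some integer $K_0$. These numbers determine the branch. Hence the sphere of radius $n$ has at most $(n+1)^{K_0}$ vertices.
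\end{proof}

\subsection{Straight lines}

A \emph{line} is an isometric embedding $\gamma:\Z\to V$. Its Busemann functions
\[
b^\pm(x):=\lim_{t\to\infty}\big(t-d(x,\gamma(\pm t))\big)
\]
are integer-valued and $1$-Lipschitz, and $b^++b^-\leq0$ with equality on $\gamma$. Every vertex has a neighbor at which $b^+$ is larger by one, and likewise for $b^-$. If $G$ is bipartite, then $|\nabla b^+|=1$ on every edge.

\begin{definition}
A line is \emph{straight} if $\Delta b^+=\Delta b^-=0$.
\end{definition}

For a straight line, the maximum principle gives $b^-=-b^+$.

\begin{lemma}\label{lem:wide}
Let $G$ have bounded geometry and non-negative Ollivier curvature, and let $\gamma$ be a line. Suppose that for every $x$ and both signs, the set $\{z:b^\pm(z)-b^\pm(x)=d(x,z)\}$ contains arbitrarily large balls. Then $\gamma$ is straight.
\end{lemma}

\begin{proof}
Suppose $\Delta b^+(x)=-\eps<0$. By \eqref{eq:curv}, we have $\Delta b^+\leq-\eps$ on balls $B_R(z)$ with $R$ arbitrarily large. Summing $m\Delta b^+$ over $B_r(z)$ gives $\eps|B_r(z)|\leq C|B_{r+1}(z)\setminus B_r(z)|$ for all $r\leq R$. This contradicts Lemma~\ref{lem:growth}. Thus $\Delta b^+\geq0$, and similarly $\Delta b^-\geq0$. By the maximum principle, $b^++b^-=0$, so both functions are harmonic.
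\end{proof}

\subsection{Splitting with an error}

Products carry the sum metric.

\begin{definition}\label{def:split}
Let $o\in V$, and let $E:[2,\infty)\to[1,\infty)$ be non-decreasing. The graph \emph{splits with error $E$} if there are a metric space $X$, a constant $A\geq1$, a map $\Phi:\Z\times X\to V$ and a point $y_0$ with $\Phi(y_0)=o$, such that for all $r\geq2$,
\begin{enumerate}[(a)]
\item $A^{-1}d(y,y')-E(r)\leq d(\Phi y,\Phi y')\leq A\,d(y,y')+E(r)$ for all $y,y'\in B_r(y_0)$,
\item every vertex of $B_r(o)$ is within distance $E(r)$ of a point of $\Phi(B_{Ar}(y_0))$.
\end{enumerate}
\end{definition}

An \emph{asymptotic cone} of $G$ is an ultralimit of pointed spaces $(V,d/r_i,o_i)$ with $r_i\to\infty$. If $E(r)=o(r)$, then $\Phi$ induces a bi-Lipschitz homeomorphism from a product $\R\times Y$ onto any asymptotic cone with $o_i=o$.

\section{Drifts and splitting}\label{sec:drift}

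In this section, $G$ has bounded geometry and non-negative Ollivier curvature. All Markov kernels make steps of length at most one.

\begin{definition}
A \emph{drift} for a Lipschitz function $h$ is a pair of Markov kernels $Q_+,Q_-$ such that for some constants $\Lambda,c>0$,
\begin{enumerate}[(D1)]
\item $m(x)Q_+(x,y)=m(y)Q_-(y,x)$ for all $x,y$,
\item $\Lip(Q_\pm^nf)\leq\Lambda\Lip(f)$ for all $f$ and all $n\geq0$,
\item $Q_+h\geq h+c$ and $Q_-h\leq h-c$.
\end{enumerate}
\end{definition}

\subsection{From drifts to products}

\begin{lemma}\label{lem:mode}
Let $Q_\pm$ satisfy (D1) and (D2). Let $0\leq n\leq N$ with $N\geq2$, and let $y$ maximize $Q_+^n(x,\cdot)$. Then every $1$-Lipschitz function $f$ satisfies
\[
|f(y)-Q_+^nf(x)|+|f(x)-Q_-^nf(y)|\leq C\sqrt{N\log N},
\]
where $C$ depends only on $G$ and $\Lambda$.
\end{lemma}

\begin{proof}
We can assume $n\geq1$. Let $(Z_j)$ be the $Q_+$-chain started at $x$. By (D2), the martingale $(Q_+^{n-j}f)(Z_j)$ has increments bounded by $2\Lambda$. With $s:=|f(y)-Q_+^nf(x)|$, Azuma's inequality gives
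\[
Q_+^n(x,y)\leq2\exp\big(-s^2/(8\Lambda^2n)\big).
\]
On the other hand, $Q_+^n(x,y)\geq(n+1)^{-K}$ by Lemma~\ref{lem:growth}. This bounds $s$. By (D1) and bounded geometry, $Q_-^n(y,x)$ is at least a constant times $(n+1)^{-K}$. Hence the same argument bounds the second term.
\end{proof}

\begin{proposition}\label{prop:drift}
If some Lipschitz function has a drift, then $G$ splits with error $O(\sqrt{r\log r})$. The constants do not depend on the base vertex $o$.
\end{proposition}

\begin{proof}
Let $h$ have a drift. We assume $h(o)=0$ and put $L:=\Lip(h)$. For $n\in\Z$, write $Q^n:=Q_+^n$ if $n\geq0$, and $Q^n:=Q_-^{-n}$ otherwise. Let $\tau_nx$ be a vertex maximizing $Q^n(x,\cdot)$. Then $d(\tau_nx,x)\leq|n|$. We define
\[
X:=\{0\leq h<L\},\qquad \Phi(n,x):=\tau_nx,\qquad y_0:=(0,o),
\]
where $X$ carries the restriction of $d$.

Fix $r\geq2$ and put $\sigma:=\sqrt{r\log r}$. All times below are $O(r)$. We write $\approx$ between numbers or vertices at distance $O(\sigma)$. Lemma~\ref{lem:mode}, applied to $(Q_+,Q_-)$ and to $(Q_-,Q_+)$, gives
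\begin{equation}\label{eq:mode}
f(\tau_nx)\approx Q^nf(x),\qquad f(x)\approx Q^{-n}f(\tau_nx),
\end{equation}
uniformly over all $1$-Lipschitz $f$. Together with (D2), this yields
\begin{equation}\label{eq:lip}
d(\tau_nx,\tau_ny)\leq\Lambda d(x,y)+O(\sigma).
\end{equation}

We claim that
\begin{equation}\label{eq:flow}
\tau_n\tau_lx\approx\tau_{n+l}x.
\end{equation}
If $n$ and $l$ have the same sign, then $f(\tau_n\tau_lx)\approx Q^nf(\tau_lx)\approx Q^{l}Q^nf(x)\approx f(\tau_{n+l}x)$. If $n=-l$, then $f(\tau_{-l}\tau_lx)\approx Q^{-l}f(\tau_lx)\approx f(x)$. Taking for $f$ a distance function proves these two cases. The other cases follow from them and \eqref{eq:lip}, by cutting the longer of the two times into two pieces.

Let $x,y\in X$ and $D:=d(\tau_nx,\tau_ly)$. By \eqref{eq:lip} and \eqref{eq:flow},
\[
D\leq\Lambda d(x,y)+|n-l|+O(\sigma),\qquad d(\tau_{n-l}x,y)\leq\Lambda D+O(\sigma).
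\]
By (D3) and \eqref{eq:mode}, we have $|h(\tau_{n-l}x)-h(x)|\geq c|n-l|-O(\sigma)$. As $|h(x)-h(y)|<L$, we obtain
\[
c|n-l|\leq L\Lambda D+O(\sigma),\qquad d(x,y)\leq|n-l|+\Lambda D+O(\sigma).
\]
This proves (a) in Definition~\ref{def:split}.

We finally prove (b). By (D3), every vertex has a neighbor at which $h$ is larger by at least $c$, and one at which it is smaller by at least $c$. Hence every vertex $z$ is within distance $O(|h(z)|+1)$ of $X$. Now let $z\in B_r(o)$. The sequence $n\mapsto Q^nh(z)$ increases in steps between $c$ and $L$, so there is $n=O(r)$ with $|Q^{-n}h(z)|\leq L$. By \eqref{eq:mode}, we have $\tau_{-n}z\approx x$ for some $x\in X$. Then $d(o,x)=O(r)$, and $\Phi(n,x)\approx z$ by \eqref{eq:lip} and \eqref{eq:flow}.
\end{proof}

\subsection{Drifts on bipartite graphs}

On a bipartite graph, we obtain a drift by forbidding all downward steps.

\begin{lemma}\label{lem:bip}
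Let $h$ be harmonic with $|\nabla h|=1$ on every edge. Then $h$ has a drift.
\end{lemma}

\begin{proof}
Write $x\to y$ if $x\sim y$ and $h(y)=h(x)+1$. We define
\[
Q_+f(x):=f(x)+\sum_{y:\,x\to y}P(x,y)\nabla f(x,y),
\]
and $Q_-$ in the same way with $-h$ in place of $h$. As $h$ is harmonic, the upward and downward steps of $P$ at $x$ have the same total probability, which is at least $p$. This gives (D1) and (D3). By symmetry, it suffices to prove (D2) for $Q:=Q_+$.

Call $f$ increasing if $f(x)\leq f(y)$ whenever $x\to y$. We first show that $Q$ preserves increasing functions. Let $x\to y$, and let $\rho$ couple $P(x,\cdot)$ and $P(y,\cdot)$ with mean distance at most one. The mean of $\nabla h(x',y')$ under $\rho$ equals one. Hence $\nabla h(x',y')=d(x',y')$ on the support of $\rho$.

Take a pair $(x',y')$ in the support with $x\to x'\neq y$. Then $x'\notin B_1(y)$ as $h(x')=h(y)$. So $y'\neq x'$, which forces $y\to y'$ and $x'\to y'$. For increasing $f$, we thus have $\nabla f(x,x')\leq\nabla f(x,y)+\nabla f(y,y')$. Summing against $\rho$ and adding the step from $x$ to $y$ gives
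\[
Qf(x)-f(x)\leq\nabla f(x,y)+\sum_{y':\,y\to y'}P(y,y')\nabla f(y,y')=Qf(y)-f(x).
\]
Thus, $Qf$ is increasing.

Now let $f$ be $1$-Lipschitz and $h_n:=Q^nh$. The functions $h\pm f$ are increasing, hence so are $h_n\pm Q^nf$. This means $|\nabla Q^nf(x,y)|\leq\nabla h_n(x,y)$ for $x\to y$. Moreover,
\[
\sum_{y:\,x\to y}P(x,y)\nabla h_n(x,y)=h_{n+1}(x)-h_n(x)=Q^n(Qh-h)(x)\leq1.
\]
All summands are non-negative, so $\nabla h_n(x,y)\leq1/p$. This proves (D2) with $\Lambda=1/p$.
\end{proof}

\subsection{Drifts under non-negative sectional curvature}

Suppose now that $G$ has non-negative sectional curvature. Let $H:V\to\Z^k$ be Lipschitz and harmonic, with components linearly independent modulo constants. Let $L\geq1$ be its Lipschitz constant for the Euclidean norm, and $\theta_0:=1/(48L^3)$. For $\xi\in\R^k$ with $|\xi|\leq\theta_0$, we define
\[
Q_\xi(x,y):=P(x,y)\big(1+\xi\cdot\nabla H(x,y)\big),\qquad \Gamma(x):=\sum_yP(x,y)\nabla H(x,y)\nabla H(x,y)^{T}.
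\]
As $H$ is harmonic, $Q_\xi$ is a Markov kernel and $Q_\xi H=H+\Gamma\xi$. The pair $(Q_\xi,Q_{-\xi})$ satisfies (D1).

The kernel $Q_\xi$ need not contract $d$. We show that it contracts a metric in which edges with small gradient are longer.

\begin{lemma}\label{lem:sec}
There is $c_0>0$ such that the following holds for all unit vectors $a\in\R^k$, all $|\xi|\leq\theta_0$ and all $n\geq0$.
\begin{enumerate}[(1)]
\item Every $x$ has a neighbor $y$ with $a\cdot\nabla H(x,y)\geq c_0$. In particular, $a\cdot\Gamma a\geq pc_0^2$.
\item $\Lip(Q_\xi^nf)\leq2\Lip(f)$ for all $f$.
\item $\Lip\big(a\cdot(Q_\xi^nH-H)\big)\leq16L^4|\xi|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an edge $x\sim y$, let $\rho$ be a coupling of $P(x,\cdot)$ and $P(y,\cdot)$ supported on pairs at distance at most one. As $H$ is harmonic, the mean of $\nabla H(x',y')$ under $\rho$ is $\nabla H(x,y)$.

We first prove (1). The gradient of $a\cdot H$ takes finitely many values on edges, so it equals $\Lip(a\cdot H)$ on some edge $(x,y)$. It then has this value on the whole support of $\rho$. Hence every neighbor of $x$ is the first endpoint of such an edge, and by connectedness, so is every vertex. As $a\mapsto\Lip(a\cdot H)$ is a norm, (1) follows.

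We next prove (2). Give the edge $x\sim y$ the length
\[
\ell(x,y):=2-|\nabla H(x,y)|^2/L^2\in[1,2],
\]
and let $d_\ell$ be the induced path metric, so that $d\leq d_\ell\leq2d$. Fix an edge $x\sim y$. Call a pair $(x',y')$ in the support of $\rho$ \emph{good} if $\nabla H(x',y')=\nabla H(x,y)$, or equivalently if $\nabla H(x,x')=\nabla H(y,y')$. Let $\eta$ be the mass of the other pairs. As $H$ takes values in $\Z^k$,
\begin{equation}\label{eq:var}
\sum\rho(x',y')\big(|\nabla H(x',y')|^2-|\nabla H(x,y)|^2\big)=\sum\rho(x',y')\,|\nabla H(x',y')-\nabla H(x,y)|^2\geq\eta.
\end{equation}

We build a coupling $\widetilde\rho$ of $Q_\xi(x,\cdot)$ and $Q_\xi(y,\cdot)$. Multiply $\rho$ by $1+\xi\cdot\nabla H(x,x')$ on good pairs, and by $1-\theta_0L\geq\frac12$ on the other pairs. The marginals of this measure are dominated by $Q_\xi(x,\cdot)$ and $Q_\xi(y,\cdot)$. The missing mass is at most $2\theta_0L\eta$. We couple it arbitrarily, at $d_\ell$-distance at most $6$.

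On the support of $\rho$, we have $d_\ell(x',y')\leq2-|\nabla H(x',y')|^2/L^2$. Good pairs do not contribute to \eqref{eq:var}. Therefore,
\begin{equation}\label{eq:contract}
\sum\widetilde\rho(x',y')\,d_\ell(x',y')\leq\ell(x,y)-\frac{\eta}{2L^2}+12\theta_0L\eta=\ell(x,y)-\frac{\eta}{4L^2}.
\end{equation}
Thus, $Q_\xi$ does not increase Lipschitz constants with respect to $d_\ell$. This proves (2).

We finally prove (3). The functions $f_n:=a\cdot(Q_\xi^nH-H)$ satisfy $f_0=0$ and $f_{n+1}=Q_\xi f_n+a\cdot\Gamma\xi$. Good pairs cancel in $\Gamma(y)-\Gamma(x)$, so this matrix has norm at most $2L^2\eta$. If $f_n$ is $8L^4|\xi|$-Lipschitz for $d_\ell$, then \eqref{eq:contract} gives
\[
|\nabla f_{n+1}(x,y)|\leq8L^4|\xi|\Big(\ell(x,y)-\frac{\eta}{4L^2}\Big)+2L^2\eta|\xi|=8L^4|\xi|\,\ell(x,y).
\]
Now (3) follows by induction.
\end{proof}

\begin{theorem}\label{thm:split}
Let $G$ have bounded geometry and non-negative Ollivier curvature. Suppose that
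\begin{enumerate}[(i)]
\item there is a harmonic function $h$ with $|\nabla h|=1$ on every edge, or
\item $G$ has non-negative sectional curvature and a non-constant integer-valued Lipschitz harmonic function $h$.
\end{enumerate}
Then $G$ splits with error $O(\sqrt{r\log r})$, and every asymptotic cone of $G$ is bi-Lipschitz to a product $\R\times Y$.
\end{theorem}

\begin{proof}
In case (i), Lemma~\ref{lem:bip} gives a drift. In case (ii), the pair $(Q_{\theta_0},Q_{-\theta_0})$ is a drift by Lemma~\ref{lem:sec} with $H=h$. Now apply Proposition~\ref{prop:drift}. As its constants do not depend on $o$, the splittings pass to every asymptotic cone.
\end{proof}

Taking $h=b^+$ proves Theorem~\ref{thm:A}(a).

\subsection{Several harmonic functions}

\begin{theorem}\label{thm:rank}
Let $G$ have bounded geometry and non-negative sectional curvature. Let $H:V\to\Z^k$ be Lipschitz and harmonic, with components linearly independent modulo constants. Then every asymptotic cone of $G$ is bi-Lipschitz to a product $\R^k\times Y$.
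\end{theorem}

\begin{proof}
We will choose $\theta\in(0,\theta_0]$ small. The constants $c,C>0$ below do not depend on $\theta$ or $N$, and they do not change when a constant vector is added to $H$. Fix an integer $N\geq2$ and put $\sigma:=\sqrt{N\log N}$. For $\zeta\in\R^k$ with $|\zeta|\leq\theta N$, let
\[
T_\zeta:=Q_{\zeta/N}^N,\qquad F_x(\zeta):=T_\zeta H(x),
\]
and let $\tau_\zeta x$ maximize $T_\zeta(x,\cdot)$.

With $Q=Q_{\zeta/N}$, the derivative in the direction of a unit vector $a$ is
\[
\partial_aT_\zeta f=\frac1N\sum_{j=0}^{N-1}Q^jg_j,\qquad g_j(x):=\sum_yP(x,y)\,\big(a\cdot\nabla H(x,y)\big)\,\nabla(Q^{N-1-j}f)(x,y).
\]
By Lemma~\ref{lem:sec}(2), we have $|\partial_aT_\zeta f|\leq2L\Lip(f)$. Together with Lemma~\ref{lem:mode}, this shows that $D:=d(\tau_\zeta x,\tau_{\zeta'}y)$ satisfies
\begin{equation}\label{eq:rank1}
D\leq2d(x,y)+C|\zeta-\zeta'|+C\sigma,\qquad d(x,y)\leq2D+C|\zeta-\zeta'|+C\sigma.
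\end{equation}
For $f=a\cdot H$, parts (1) and (3) of Lemma~\ref{lem:sec} give $g_j\geq pc_0^2-16L^5\theta$. Hence for small $\theta$,
\begin{equation}\label{eq:rank2}
\big(F_x(\zeta)-F_x(\zeta')\big)\cdot(\zeta-\zeta')\geq c|\zeta-\zeta'|^2.
\end{equation}

By Lemma~\ref{lem:sec}(1), there is $R_0$ such that every vertex outside $X:=\{|H|\leq R_0\}$ has a neighbor at which $|H|$ is smaller by at least $c_0/2$. So every $z$ is within distance $C|H(z)|$ of $X$. For $x,y\in X$, Lemma~\ref{lem:sec}(3) gives $|F_x(\zeta')-F_y(\zeta')|\leq2R_0+C\theta d(x,y)$. Moreover, $|H(\tau_\zeta x)-F_x(\zeta)|\leq C\sigma$ by Lemma~\ref{lem:mode}. By \eqref{eq:rank2},
\[
|\zeta-\zeta'|\leq CD+C\theta d(x,y)+C\sigma.
\]
We insert the second inequality of \eqref{eq:rank1} and take $\theta$ small. It follows that $\Phi(\zeta,x):=\tau_\zeta x$ is bi-Lipschitz on $\{|\zeta|\leq\theta N\}\times X$ up to an additive error $C\sigma$.

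Now let $z\in V$ with $|H(z)|<c\theta N$. We have $F_z(0)=H(z)$, so \eqref{eq:rank2} gives $F_z(\zeta)\cdot\zeta>0$ for $|\zeta|=\theta N$. By Brouwer's theorem, $F_z$ has a zero $\zeta$, and $|\zeta|\leq|H(z)|/c$ by \eqref{eq:rank2}. Then $\tau_\zeta z$ is within distance $C\sigma$ of some $x\in X$. As in \eqref{eq:flow}, we get $d(\Phi(-\zeta,x),z)\leq C\sigma$.

Finally, consider an asymptotic cone with scales $r_i$ and base points $o_i$. We apply the above to $H-H(o_i)$ with $N_i:=\lceil r_i^{3/2}\rceil$, obtaining sets $X_i$ and maps $\Phi_i$. The last paragraph with $z=o_i$ gives $x_i\in X_i$ with $d(\Phi_i(0,x_i),o_i)\leq C\sigma_i$. Let $Y$ be the ultralimit of $(X_i,d/r_i,x_i)$. As $\sigma_i/r_i\to0$ and $N_i/r_i\to\infty$, the maps $\Phi_i$ induce a bi-Lipschitz map from $\R^k\times Y$ onto the cone.
\end{proof}

\section{Quasi-isometric splitting}\label{sec:qi}

In this section, $G$ is any graph with non-negative Ollivier curvature. Let $h$ be a $1$-Lipschitz harmonic function such that every vertex $x$ has neighbors with the values $h(x)+1$ and $h(x)-1$. Examples are the Busemann function of a straight line and the first coordinate of a Cartesian product with $\Z$.

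A \emph{gradient line} is a line along which $h$ increases at unit speed. We write $x\preceq y$ if $h(y)-h(x)=d(x,y)$. In this case, $x$ and $y$ lie on a common gradient line. For $n\in\Z$, let
\[
X_n:=\{n\leq h<n+1\},\qquad F_n(x):=\{y\in X_n:x\preceq y\text{ or }y\preceq x\}.
\]
The set $F_n(x)$ is non-empty, and it equals $\{x\}$ for $x\in X_n$. We say the gradient lines have \emph{bounded branching} if the diameters of the sets $F_n(x)$ are uniformly bounded.

\begin{lemma}\label{lem:transport}
If $x\sim x'$, then every vertex of $F_n(x)$ is within distance two of $F_n(x')$.
\end{lemma}

\begin{proof}
Let $y\in F_n(x)$. We treat the case $x\preceq y$, the other being symmetric. We claim that $x'\preceq y'$ for some $y'\in B_1(y)$. Otherwise,
\[
\eps:=\min_{y'\in B_1(y)}\big(d(x',y')-\nabla h(x',y')\big)>0.
\]
The $1$-Lipschitz function $f:=\min\big(h,\,h(x')-\eps+d(x',\cdot)\big)$ then agrees with $h$ on $B_1(y)$. It also agrees with $h$ at $x$, as $x\preceq y$. Since $f\leq h$ and $f(x')<h(x')$, we get $\Delta f(x)<0=\Delta f(y)$. This contradicts \eqref{eq:curv} and proves the claim. A gradient line through $x'$ and $y'$ meets $X_n$ within distance one of $y'$.
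\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We first prove (a). Let $\beta$ bound the diameters of the sets $F_n(x)$. For each $x\in X_0$, fix a gradient line through $x$, and let $\Phi(n,x)$ be its vertex in $X_n$. Let $D:=d(\Phi(n,x),\Phi(l,y))$. Applying Lemma~\ref{lem:transport} along geodesics, first to $F_n$ and then to $F_0$, gives
\[
D\leq|n-l|+2d(x,y)+\beta,\qquad d(x,y)\leq2D+\beta.
\]
Also, $|n-l|\leq D+1$. If $z\in X_n$ and $x\in F_0(z)$, then $d(z,\Phi(n,x))\leq\beta$. Hence $\Phi:\Z\times X_0\to V$ is a quasi-isometry.

We next prove (b). Suppose all sets $X_n$ are infinite. By Lemma~\ref{lem:transport} along a path, any two vertices of $X_n$ are joined by a sequence in $X_n$ with steps of length at most two. Thus, $|X_n\cap B_r(x)|\geq r/2$ for all $x\in X_n$. Summing along a gradient line through $o$ gives $|B_{2r}(o)|\geq r^2$ for all $r\in\N$, a contradiction. So some $X_n$ is finite, and it separates two sets of infinite measure. Then $G$ is a salami, and it is quasi-isometric to $\Z$ by \cite[Theorem~4.3]{HM}.
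\end{proof}

\section{A straight line without a quasi-isometric splitting}\label{sec:counter}

In this section, we prove Theorem~\ref{thm:B}. In the first two subsections, $c$ and $C$ denote positive absolute constants.

\subsection{Intervals of slowly varying length}

For real $g\geq4$, let $n(g):=\lfloor g\rfloor+4$ and $I_g:=\{0,\ldots,n(g)\}$. Given $\delta\in(0,1)$, we call a finite subset of $[4,\infty)$ with maximum $g$ \emph{narrow} if its diameter is at most $\delta g^{-3}$.

The next lemma lets an interval gain or lose a vertex without small weights and without loss of curvature.

\begin{lemma}\label{lem:fibre}
For some absolute $\delta$, there are probability measures $\pi_g$ on $I_g$, and Markov kernels $K_{gg'}$ from $I_g$ to $I_{g'}$ for narrow $\{g,g'\}$, with the following properties.
\begin{enumerate}[(1)]
\item $\pi_g(v)K_{gg'}(v,v')=\pi_{g'}(v')K_{g'g}(v',v)$.
\item Let $v\in I_g$ and $v'\in I_{g'}$. Then $c/g\leq\pi_g(v)\leq C/g$. Moreover, $K_{gg'}(v,v')\geq c$ if $|v-v'|\leq1$, and $K_{gg'}(v,v')=0$ otherwise.
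\item Let $\{g,g',\tilde g,\tilde g'\}$ be narrow, and let $v\in I_g$ and $\tilde v\in I_{\tilde g}$ with $|v-\tilde v|\leq1$. Then $K_{gg'}(v,\cdot)$ and $K_{\tilde g\tilde g'}(\tilde v,\cdot)$ have a coupling supported on pairs at distance at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: The measures.} For $v\in\N_0$, let
\[
\varphi_g(v):=e^{-v/g^2}\,10^{-(v-g)_+}.
\]
Let $\nu_g$ be the probability measure on $\N_0$ with $\nu_g(v+1)=\varphi_g(v)\nu_g(v)$. We put
\[
T_g(v):=\sum_{j\geq v}\nu_g(j),\qquad a_g(v):=\frac14\cdot\frac{\nu_g(v-1)\nu_g(v)}{\nu_g(v-1)+\nu_g(v)}\quad(v\geq1).
\]
On $I_g$, we have $c\leq\varphi_g\leq1$ and $c/g\leq\nu_g\leq C/g$. As $\varphi_g$ decreases,
\begin{equation}\label{eq:tail}
T_g(v+1)\leq\varphi_g(v)T_g(v),\qquad\text{that is,}\qquad\nu_g(v)\geq(1-\varphi_g(v))T_g(v).
\end{equation}
The derivative of $\log\prod_{j<v}\varphi_g(j)$ in $g$ is at most $v^2/g^3+3(v-g)_+$ in absolute value, and this bound has $\nu_g$-mean at most $C$. Hence $g\mapsto\nu_g$ is $C$-Lipschitz in total variation. So $\nu_g(v)$, $T_g(v)$ and $a_g(v)$ are $C$-Lipschitz in $g$.

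We truncate by
\[
S_g:=T_g1_{I_g},\qquad A_g:=a_g1_{I_g\setminus\{0\}},\qquad\pi_g(v):=S_g(v)-S_g(v+1).
\]
Thus, $\pi_g$ arises from $\nu_g$ by moving the tail onto the last vertex of $I_g$. The bounds on $\pi_g$ in (2) follow from \eqref{eq:tail}.

\emph{Step 2: The kernels.} We define a tridiagonal matrix $\Pi=\Pi_{gg'}$ on $\N_0$. For $v\geq1$, let
\begin{align*}
\Pi(v-1,v)&:=\min(A_g(v),A_{g'}(v))+(S_{g'}(v)-S_g(v))_+,\\
\Pi(v,v-1)&:=\min(A_g(v),A_{g'}(v))+(S_g(v)-S_{g'}(v))_+.
\end{align*}
The diagonal is chosen so that the row sums are $\pi_g$. As $\Pi(v-1,v)-\Pi(v,v-1)=S_{g'}(v)-S_g(v)$, the column sums are $\pi_{g'}$. Hence $\Pi_{g'g}$ is the transpose of $\Pi_{gg'}$. As $|n(g)-n(g')|\leq1$, the matrix $\Pi$ vanishes outside $I_g\times I_{g'}$. We set
\[
K_{gg'}(v,v'):=\Pi(v,v')/\pi_g(v),\qquad p^\pm(v):=K_{gg'}(v,v\pm1),\qquad p^-(0):=0.
\]
This gives (1). Non-negativity of the diagonal is checked in the next step.

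\emph{Step 3: The step probabilities.} Fix a narrow set containing $g$ and $g'$, and let $g_0$ be its maximum. Let $N:=n(g_0)$, and let $\varphi,\nu,T$ belong to $g_0$. The numbers $n:=n(g)$ and $n':=n(g')$ lie in $\{N-1,N\}$. We put
\[
\alpha(v):=\frac{\varphi(v)}{4(1+\varphi(v))},\qquad\beta(v):=\frac1{4(1+\varphi(v-1))}.
\]
We write $\simeq$ for equality up to $C\delta g_0^{-2}$. By the Lipschitz bounds of Step 1, we have for $v\in I_g$,
\[
p^+(v)\ \begin{cases}\simeq\alpha(v)&:v<\min(n,n'),\\ \simeq T(N)/T(N-1)&:v=n<n',\\ =0&:v\geq n',\end{cases}
\qquad
p^-(v)\ \begin{cases}\simeq\beta(v)&:1\leq v<n,\\ \simeq\beta(v)\nu(v)/T(v)&:v=n\leq n',\\ =1&:v>n'.\end{cases}
\]
The four values following $\simeq$ lie in $[c,1/4]$. So for small $\delta$, the diagonal entry $1-p^+(v)-p^-(v)$ is at least $1/4$ if $v\leq n'$, and it is zero if $v>n'$. This proves (2).

\emph{Step 4: Monotonicity.} Let $\tilde p^\pm$ belong to a second pair $\tilde g,\tilde g'$ from the same narrow set. We claim that for $v\in I_g$ and $v+1\in I_{\tilde g}$,
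\begin{equation}\label{eq:mono}
\tilde p^+(v+1)\leq p^+(v),\qquad\tilde p^-(v+1)\geq p^-(v).
\end{equation}
If $v+1=N$, then $\tilde p^+(v+1)=0$, and the first inequality is clear. In all other cases, we check the inequalities for the values listed in Step 3 with a margin $cg_0^{-2}$. This suffices for small $\delta$.

For $j\leq N$, we have $\varphi(j)-\varphi(j+1)\geq cg_0^{-2}$. So in this range, $\alpha$ decreases and $\beta$ increases with the required margin. Moreover, $\varphi(j+1)\leq\varphi(j)/10$ for $j\geq N-3$, as $N-3>g_0$.

For the first inequality, let $v\leq N-2$, so that $p^+(v)\simeq\alpha(v)$. The only case not covered by the monotonicity of $\alpha$ has $v=N-2$. There, \eqref{eq:tail} gives
\[
\frac{T(N)}{T(N-1)}\leq\varphi(N-1)\leq\frac{\varphi(v)}{10},\qquad\text{while}\qquad\alpha(v)\geq\frac{\varphi(v)}8.
\]

For the second inequality, we can assume $1\leq v\leq N-1$. Then the value listed for $p^-(v)$ is at most $\beta(v)$. The only case not covered by the monotonicity of $\beta$ has $v+1\geq N-1$. With $t:=\varphi(v-1)\in[c,1]$, we then get from \eqref{eq:tail} that
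\[
4\beta(v+1)\frac{\nu(v+1)}{T(v+1)}\geq\frac{1-t/100}{1+t/10}\geq1-\frac t9,\qquad\text{while}\qquad4\beta(v)=\frac1{1+t}\leq1-\frac t2.
\]
This proves \eqref{eq:mono}.

\emph{Step 5: The coupling.} We use one uniform random variable $U\in[0,1]$ for both chains. A chain steps down if $U$ is less than its $p^-$, it steps up if $1-U$ is less than its $p^+$, and it stays otherwise.

If $\tilde v=v+1$, then by \eqref{eq:mono}, the increment of the upper chain is at most that of the lower chain. So the new positions differ by at most one. The case $\tilde v=v-1$ is symmetric. If $\tilde v=v<N$, then all four step probabilities are less than $1/2$, so the chains never step in opposite directions. If $\tilde v=v=N$, then neither chain steps up. This proves (3).
\end{proof}

\subsection{Construction of the graph}

Let $0=t_1<t_2<\ldots$ be even integers whose gaps $\ell_k:=t_{k+1}-t_k$ are non-decreasing and satisfy $\ell_k\geq C_0k^5$, for a large absolute constant $C_0$. Let $\mu$ be the piecewise linear function on $[0,\infty)$ with $\mu(t_k)=k$. It is increasing and concave. For $x=(u,s)\in\Z\times\N_0$, we put
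\[
R(x):=\max(|u|,s),\qquad\lambda(x):=\dist\big(\mu(R(x)),\Z\big)\in[0,\tfrac12],
\]
\[
g_1(x):=4\mu(s)^{1-\lambda(x)},\qquad g_2(x):=4\mu(s)^{\lambda(x)}.
\]

The values of $g_i$ on any set of $\ell^\infty$-diameter at most four form a narrow set. Indeed, suppose the smallest $s$-coordinate in the set lies in $[t_k,t_{k+1})$. As $R\geq s$ and $\mu$ is concave, both $\mu(s)$ and $\lambda$ vary by at most $4/\ell_k$ on the set. Also, $\mu(s)\leq k+2$ there. Hence $g_i\leq12k$, and $g_i$ varies by at most $Ck^2/\ell_k\leq\delta(12k)^{-3}$.

Let $J$ be the birth-death chain on $\N_0$ with
\[
J(s,s'):=\frac{\mu(s')}{4(\mu(s)+\mu(s'))}\qquad\text{for }|s-s'|=1,
\]
which stays in place with the remaining probability. It is reversible for $\mu$, and $J(s,s')\geq1/12$ for $|s-s'|\leq1$. As $\mu$ is concave, the upward probabilities of $J$ are non-increasing in $s$, and the downward probabilities are non-decreasing. So the coupling of Step 5 keeps two copies of $J$ within distance one.

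We now define the vertex set
\[
V:=\{(x,v_1,v_2):x\in\Z\times\N_0,\ v_1\in I_{g_1(x)},\ v_2\in I_{g_2(x)}\}\subseteq\Z^4,
\]
and regard $R$, $\lambda$ and $g_i$ as functions on $V$. For $z=(x,v_1,v_2)$ and $z'=(x',v_1',v_2')$ with $x=(u,s)$ and $x'=(u',s')$, let
\[
M(z,z'):=\frac12J(s,s')\prod_{i=1,2}K_{g_i(x)g_i(x')}(v_i,v_i')
\]
if $|u-u'|=1$ and $|s-s'|\leq1$, and $M(z,z'):=0$ otherwise. Then $M$ is a Markov kernel. Finally, let
\[
m(z):=\mu(s)\,\pi_{g_1(x)}(v_1)\,\pi_{g_2(x)}(v_2),\qquad w(z,z'):=m(z)M(z,z'),\qquad o:=(0,0,0,0).
\]

\begin{lemma}\label{lem:graph}
The graph $G=(V,w,m)$ is bipartite and has bounded geometry and non-negative sectional curvature. The line $\gamma(t)=(t,0,0,0)$ is straight. Moreover, $|B_r(o)|\leq Cr^2\mu(r)$ for $r\geq1$, and
\begin{equation}\label{eq:dist}
\|z-z'\|_\infty\leq d(z,z')\leq\|z-z'\|_\infty+1.
\end{equation}
\end{lemma}

\begin{proof}
The weight $w$ is symmetric by Lemma~\ref{lem:fibre}(1), and $\Delta=M-\mathrm{id}$. By Lemma~\ref{lem:fibre}(2), two vertices are adjacent if and only if their $u$-coordinates differ by exactly one and their other coordinates differ by at most one. So $G$ is bipartite. As $g_1g_2=16\mu(s)$, the same statement shows that $G$ has bounded geometry.

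Let $z\sim\tilde z$. We couple one step of $M$ from $z$ and from $\tilde z$ as follows. Both chains make the same step in $u$. The steps in $s$ are coupled so that the new values differ by at most one. The four points of $\Z\times\N_0$ involved form a set of diameter at most four. Given these points, we couple the steps in $v_1$ and in $v_2$ independently by Lemma~\ref{lem:fibre}(3). The new vertices are again adjacent. As $P=(\mathrm{id}+M)/2$, this shows non-negative sectional curvature.

The functions $n(g_i)$ change by at most one along an edge. So replacing $v_i$ by $\min(v_i,n(g_i))$ turns every path in $\Z\times\N_0^3$ with steps of the above form into a path in $G$. Hence $d(z,z')$ is the least integer which is at least $\|z-z'\|_\infty$ and has the parity of $u-u'$. This gives \eqref{eq:dist} and $b^\pm=\pm u$. The function $u$ is harmonic, as it changes by $\pm1$ with equal probability.

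Finally, the rectangle over $(u,s)$ has at most $C\mu(s)$ vertices, which gives the volume bound.
\end{proof}

\subsection{Lower bound for the error}

The graph looks four-dimensional where $\lambda=\frac12$ and $s$ is large, and at most three-dimensional where $\lambda=0$. A translation in a product would carry the first kind of region into the second.

\begin{lemma}\label{lem:lower}
If $G$ splits with error $E$ and constant $A$, then $E(8At_{k+1})\geq c_Ak^{1/8}$ for some $c_A>0$ and all large $k$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $A$. Let $k$ be large, $r:=t_{k+1}$ and $e:=E(8Ar)$. We can assume $e\leq\sqrt k$.

Let $z_0:=(0,(t_k+t_{k+1})/2,0,0)$. We have $g_1(z_0)=g_2(z_0)\geq4\sqrt k$. By \eqref{eq:dist}, the ball $B:=B_{\sqrt k}(z_0)$ therefore has at least $ck^2$ vertices.

For $z\in B\subseteq B_{2r}(o)$, choose $\Psi z\in B_{2Ar}(y_0)$ with $d(\Phi\Psi z,z)\leq e$. For $0\leq j\leq j_1:=\lceil5Ar\rceil$, let $\tau_jz:=\Phi(\Psi z+j)$, where $j$ is added to the $\Z$-coordinate. Definition~\ref{def:split} gives
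\begin{equation}\label{eq:tau}
A^{-2}d(z,z')-Ce\leq d(\tau_jz,\tau_jz')\leq A^2d(z,z')+Ce\qquad\text{for }z,z'\in B.
\end{equation}

The sequence $\tau_jz_0$ starts within distance $e$ of $z_0$, so $R(\tau_0z_0)<r$. It has steps of length at most $A+e$, and it ends at distance at least $3r$ from $o$. As $d(o,\cdot)\leq R+C$, we have $R(\tau_{j_1}z_0)>r$. Hence there is $j$ with $|R(\tau_jz_0)-r|\leq A+e$.

By \eqref{eq:tau}, the set $\tau_j(B)$ lies in a ball $B'$ of radius $C\sqrt k$ around $\tau_jz_0$. On $B'$, we have $\lambda\leq C\sqrt k/\ell_k$ and $\mu(s)\leq k+2$. Thus, $g_2<5$ and $v_2\leq8$ on $B'$, which gives $|B'|\leq Ck^{3/2}$.

Again by \eqref{eq:tau}, the preimage of a vertex under $\tau_j$ has diameter at most $Ce$, and hence at most $Ce^4$ elements. Therefore, $ck^2\leq Ce^4k^{3/2}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:graph}, the graph $G$ satisfies the assumptions in the theorem. By Lemma~\ref{lem:lower}, it does not split with bounded error, so it is not quasi-isometric to any product $\R\times X$.

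For (a), take $\ell_k:=2\lceil C_0\rceil k^5$. Then $t_k$ is of order $k^6$, and Lemma~\ref{lem:lower} gives $E(r)\geq c\,r^{1/48}$ as $E$ is non-decreasing.

For (b), take the gaps so large that $\omega(t_k)\geq k+1$ for all $k\geq2$. Then $\mu(r)\leq\omega(r)$ for $r\geq t_2$, and Lemma~\ref{lem:graph} gives the volume bound.
\end{proof}

\section{Examples}\label{sec:ex}

Both examples use the fact that no point of a product $\R\times Y$ is fixed by all homeomorphisms.

\subsection{Why straight lines?}

\begin{example}\label{ex:cone}
Let $G$ be the quotient of the grid $(\Z+\frac12)^4$ by $x\mapsto-x$, with unit weights and measure. This is a simple $8$-regular bipartite graph. Lifting an edge and translating it shows that $G$ has non-negative sectional curvature.

The distance is $\min(\|x-y\|_1,\|x+y\|_1)$, so the positive orthant embeds isometrically. Hence the two rays from $(\frac12,\frac12,\frac12,\frac12)$ in the first two coordinate directions form a line.

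The asymptotic cone of $G$ at a fixed vertex is $\R^4/\{\pm1\}$, the cone over $\R P^3$. Its apex is its only point with non-trivial second local homology. So the cone is not homeomorphic to a product $\R\times Y$, and $G$ does not split with error $o(r)$. Thus, an arbitrary line does not suffice in Theorem~\ref{thm:A}, even for unweighted graphs.
\end{example}

\subsection{Why bounded geometry?}

\begin{example}
In \cite[Example~6.2]{HM}, two opposite quadrants of $\Z^2$ sharing the origin are given weights with non-negative Ollivier curvature for which $x+y$ is harmonic. The weights are not bounded below. This graph is bipartite. A staircase along the diagonal is a line with Busemann functions $\pm(x+y)$, so it is straight. The asymptotic cone at the origin has exactly one cut point, so it is not homeomorphic to a product $\R\times Y$.
\end{example}

\end{document}
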